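\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}

\title[Homogeneous Heisenberg compactifications]
{A Short Proof of the Classification\\ of Homogeneous Heisenberg Compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M17, 14L30, 17B22}
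\keywords{Heisenberg group, equivariant compactification, flag variety, cominuscule root}

\begin{document}

\begin{abstract}
Ding, Fu and Luo determined which complex rational homogeneous varieties are equivariant compactifications of a Heisenberg group. We give a short proof of their theorem. One spanning property of the isotropy representation, together with a parity count of roots, replaces their separate arguments for Grassmannians, Lagrangian Grassmannians, spinor varieties and the Freudenthal variety. The same property settles the case of products.
\end{abstract}
\maketitle

\section{Introduction}

All varieties and groups are complex. A smooth complete variety $X$ is an \emph{equivariant compactification} of a connected linear algebraic group $H$ if it contains $H$ as a dense open subset and the left translations extend to an algebraic action of $H$ on $X$. For vector groups the subject goes back to Hassett and Tschinkel (\cite{HT}), and Arzhantsev (\cite{Arzhantsev}) showed that the rational homogeneous examples are the products of cominuscule varieties. Here $G/P$ is called \emph{cominuscule} if $G$ is simple and the proper parabolic subgroup $P$ has abelian unipotent radical.

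We are concerned with the \emph{Heisenberg group} of dimension $2m+1$, which we realize as $H=\C^m\times\C^m\times\C$ with the product
\begin{equation}\label{eq:law}
 (a,b,c)\,(u,v,t)=\Bigl(a+u,\ b+v,\ c+t+\sum_i a_iv_i\Bigr).
\end{equation}
The bracket of its Lie algebra $\fh$ has the form $[x,y]=\omega(x,y)z$, where $z\neq0$ and $\omega$ is an alternating form on $\fh$ with kernel $\C z$. The basic compactifications of $H$ are the \emph{adjoint varieties}, that is, the closed adjoint orbits in $\PP\fg$ for $\fg$ simple. They include $\PP^{2m+1}$, which comes from $\fg=\mathfrak{sp}_{2m+2}$. Ding, Fu and Luo found all the rational homogeneous ones:

\begin{theorem}[{\cite[Theorem~1.1]{DFL}}]\label{thm:main}
Up to isomorphism, the projective rational homogeneous varieties of dimension $2m+1$ which are equivariant compactifications of the Heisenberg group are exactly the following:

(i) the adjoint varieties of that dimension and, for $m=1$, the quadric $Q^3$;

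(ii) the varieties $\PP^{2m+1-d}\times Y$, where $1\le d\le m$ and $Y$ is a $d$-dimensional product of cominuscule varieties.
\end{theorem}

The number of Heisenberg actions on a given variety is a separate question, studied by Cheong (\cite{Cheong}) and by Ding and Luo (\cite{DL1,DL2}). Further compactifications, in general not homogeneous, were constructed by Fu and Hwang (\cite{FH}).

The proof in \cite{DFL} runs through the list of cominuscule varieties. It uses a different tensor computation for each classical family, and the Albert algebra for $E_7/P_7$. Products are treated by a second argument, which needs Arzhantsev's theorem, a lemma on contact manifolds, the closure order on nilpotent orbits and a table of ranks of root operators. The purpose of this paper is to give a proof in which only one of these steps, the computation for quadrics, remains.

The argument goes as follows. We let $G=\Aut^0(X)$ be semisimple from the outset. If $X$ is not adjoint, then a comparison of degrees shows that it is a product of cominuscule varieties. Identify $\fh$ with the tangent space $W$ at a point of the open orbit, and let $\fg_0$ be the Levi algebra at that point. Then $\omega(a,b)z\in\fg_0a+\fg_0b$ for all $a,b\in W$. The main observation (Lemma~\ref{lem:span}) is that if $\omega(a,b)\ne0$, then $\fg_0a+\fg_0b$ contains not just $z$, but all its translates under the Levi group. If $W$ is irreducible, we apply this to a highest and a lowest weight vector, and the oddness of $\dim W$ leaves only projective spaces and quadrics. If $W$ is reducible, we apply it to vectors in different summands, and a projective factor appears at once.

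\begin{example}
For a Grassmannian, $W$ is the space of $p\times q$ matrices. The highest and lowest weight vectors $a,b$ are elementary matrices in opposite corners, and $\fg_0a+\fg_0b$ consists of the matrices supported on the border. This is all of $W$ only when $\min(p,q)\le2$. If $pq$ is odd, then $\min(p,q)=1$.
\end{example}

Several ingredients come from \cite{DFL}: the description of $\fh$ as a graph, the comparison of degrees, the example on $Q^3$ and, with a small change, the exclusion of larger quadrics. Lemma~\ref{lem:span} was suggested by the density arguments carried out, one model at a time, in \cite[Propositions~3.4 and 3.6--3.8]{DFL}. What is added here is its uniform statement, its use for products, the parity count, and a shorter construction of the actions in (ii). No result of \cite{DFL} is assumed. We use only the basic theory of parabolic subgroups and two facts on Dynkin diagrams, which are stated in Section~\ref{sec:roots}.

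\medskip

Section~2 isolates the adjoint varieties. Section~3 proves the spanning lemma and treats a single cominuscule factor. Section~4 deals with several factors and completes the proof of Theorem~\ref{thm:main}.

\section{Reduction to products of cominuscule varieties}\label{sec:reduction}

Let $X$ be a projective rational homogeneous variety which is an equivariant compactification of $H$, with $m\geq1$. As $X$ is Fano, $G=\Aut^0(X)$ is a linear algebraic group. It contains $H$ and acts transitively on $X$. Its radical has a fixed point and is normal, hence acts trivially. So $G$ is semisimple.

Choose a Borel subgroup $B$ whose unipotent radical $U$ contains $H$, and a point $o$ of the open $H$-orbit. The orbit $B\cdot o$ is open, so by the Bruhat decomposition $P=G_o$ contains a Borel subgroup $B^-$ opposite to $B$. We take roots with respect to the torus $B\cap B^-$, those of $B$ being positive, and write $e_\gamma$ for a root vector. Let $L$ be the Levi subgroup of $P$ containing this torus; it is connected. Let $I$ be the set of simple roots that are not roots of $L$. Giving degree $1$ to the elements of $I$ and degree $0$ to the other simple roots, we obtain a grading
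\[
 \fg=\bigoplus_j\fg_j,\qquad \fp=\bigoplus_{j\le0}\fg_j,\qquad
 \fg_+:=\bigoplus_{j>0}\fg_j,
\]
in which $\fg_0$ is the Lie algebra of $L$. (Our signs are opposite to those of \cite{DFL}.) Recall that $\fg_{j+1}=[\fg_1,\fg_j]$ for $j\geq1$, and that the Killing form $\kappa$ pairs $\fg_j$ perfectly with $\fg_{-j}$ (see \cite[Sections~3.1 and 3.2]{CS}).

The subalgebra $\fh$ is a complement to $\fp$ and lies in $\fu=\fg_+\oplus(\fu\cap\fg_0)$. Hence it consists of the elements
\[
 \tilde x=x+f(x),\qquad x\in\fg_+,
\]
for some linear map $f:\fg_+\to\fu\cap\fg_0$. Using $x\mapsto\tilde x$, we regard $z$ as a vector of $\fg_+$ and $\omega$ as a form on $\fg_+$, so that
\begin{equation}\label{eq:graph}
 [\tilde x,\tilde y]=\omega(x,y)\tilde z,\qquad \ker\omega=\C z.
\end{equation}

\begin{proposition}\label{prop:adjoint}
If $\fg_2\ne0$, then $X$ is an adjoint variety.
\end{proposition}

\begin{proof}
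Let $z_2$ be the component of $z$ in $\fg_2$, and let $x,y,w\in\fg_1$. The degree two part of \eqref{eq:graph} and the degree three part of $[\tilde w,[\tilde x,\tilde y]]=0$ read
\[
 [x,y]=\omega(x,y)z_2,\qquad [w,[x,y]]=0.
\]
Thus $\fg_2=\C z_2$ and $\fg_j=0$ for $j\geq3$. Since $z_2\neq0$, we have $\fg_+=\fg_1\oplus\C z$, so $\omega$ is nondegenerate on $\fg_1$.

The lowest piece $\fg_{-2}=\C e$ is a $P$-stable line. If its stabilizer were a parabolic subgroup larger than $P$, then some $x=e_\alpha$ with $\alpha\in I$ would satisfy $[e,x]\in\C e\cap\fg_{-1}=0$. But $\kappa([e,x],y)=\omega(x,y)\kappa(e,z_2)$ is nonzero for some $y\in\fg_1$. So $X\simeq G\cdot[e]\subset\PP\fg$. Being an eigenvector of $B^-$, the vector $e$ is a lowest root vector of a simple ideal of $\fg$, and $G\cdot[e]$ is the adjoint variety of that ideal.
\end{proof}

\section{The cominuscule case}\label{sec:cominuscule}

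We keep the notation of Section~\ref{sec:reduction} and assume that $\fg_2=0$. Then $W:=\fg_+=\fg_1$ is abelian, and the simple ideals of $\fg$ give decompositions
\[
 X=X_1\times\dots\times X_s,\qquad W=W_1\oplus\dots\oplus W_s,
\]
where $X_i$ is cominuscule and $W_i$ is an irreducible $L$-module of dimension $\dim X_i$. We number the factors so that the projection $\pi:W\to W_1$ satisfies $\pi(z)\neq0$, and we write the actions of $L$ and $\fg_0$ on $W$ by juxtaposition. The parts of \eqref{eq:graph} of degree one and zero are the graph equations of \cite[Proposition~3.2]{DFL}:
\begin{align}
 f(x)y-f(y)x&=\omega(x,y)z,\label{eq:torsion}\\
 [f(x),f(y)]&=\omega(x,y)f(z).\label{eq:flat}
\end{align}

\subsection{The spanning lemma}

\begin{lemma}\label{lem:span}
Let $a,b\in W$. If $\omega(ga,gb)\ne0$ for some $g\in L$, then
\[
 W_1=\fg_0\,\pi(a)+\fg_0\,\pi(b).
\]
\end{lemma}

\begin{proof}
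Let $M\subset W_1$ be the right-hand side. For $g\in L$, put $(x,y)=(ga,gb)$ in \eqref{eq:torsion} and apply $g^{-1}\pi$. As $L$ normalizes $\fg_0$, we get $\omega(ga,gb)\,g^{-1}\pi(z)\in M$. So $g^{-1}\pi(z)\in M$ for $g$ in a dense open subset of $L$, and hence for all $g\in L$. These vectors span the irreducible module $W_1$.
\end{proof}

\subsection{A parity count}\label{sec:roots}

Let $\Phi$ be the root system of the simple ideal containing $W_1$, and let $\theta$ be its highest root. Since $\theta$ has degree one, $I\cap\Phi$ consists of a single root $\alpha$, whose coefficient in $\theta$ is one. Let $\Psi\subset\Phi$ be the set of roots of degree one, that is, the set of weights of $W_1$. Its lowest element is $\alpha$ and its highest is $\theta$. These two roots are therefore conjugate under the Weyl group of $L$, and both are long. For $\lambda\in\Psi$, put
\[
 \Psi_\lambda=\{\gamma\in\Psi:(\gamma,\lambda)>0\}.
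\]
If $\gamma\in\Psi$ and $\gamma-\lambda$ is a root, then $(\gamma,\lambda)>0$, because $\gamma+\lambda$ is not a root. Hence
\begin{equation}\label{eq:tangent}
 \fg_0\,e_\lambda\subset\bigoplus_{\gamma\in\Psi_\lambda}\C e_\gamma .
\end{equation}

We need two facts from the plates of \cite{Bourbaki}.
\begin{enumerate}
\item[(D1)] In rank at least two, the extended Dynkin diagram contains a cycle only in type $A$, where the extra node is joined to the two end nodes.
\item[(D2)] If there are two root lengths, the only simple roots with coefficient one in $\theta$ are $\alpha_1$ in type $B_r$ ($r\geq2$) and $\alpha_r$ in type $C_r$ ($r\geq3$).
\end{enumerate}

\begin{lemma}\label{lem:roots}
\leavevmode
\begin{enumerate}
\item If $(\alpha,\theta)\ne0$, then $X_1$ is a projective space.
\item If $(\alpha,\theta)=0$, $\Psi=\Psi_\alpha\cup\Psi_\theta$ and $|\Psi|$ is odd, then $(\Phi,\alpha)=(B_r,\alpha_1)$, so that $X_1$ is a quadric.
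\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\alpha=\theta$, then $X_1=\PP^1$. Otherwise $\langle\alpha,\theta^\vee\rangle=1$, since $\theta$ is long and dominant, and so $\langle\theta-\alpha,\theta^\vee\rangle=1$. As $\theta-\alpha$ is a sum of simple roots different from $\alpha$, the extra node of the extended diagram is joined both to $\alpha$ and to a second node. By (D1), $\alpha$ is an end node in type $A$.

(2) We have $|\Psi_\alpha|=|\Psi_\theta|$ by conjugacy, so $S=\Psi_\alpha\cap\Psi_\theta$ has odd cardinality. A root $\gamma\in S$ differs from the long roots $\alpha$ and $\theta$, so $\langle\gamma,\alpha^\vee\rangle=\langle\gamma,\theta^\vee\rangle=1$. Therefore
\[
 -s_\alpha s_\theta(\gamma)=\alpha+\theta-\gamma
\]
is a root of degree one, and it again pairs to $1$ with $\alpha^\vee$ and $\theta^\vee$. We obtain an involution of $S$, which must have a fixed point. Thus $(\alpha+\theta)/2$ is a root, and it is shorter than $\theta$. By (D2), it remains to exclude $(C_r,\alpha_r)$ with $r\geq3$. There $\theta=2\varepsilon_1$ and $\alpha=2\varepsilon_r$, and the root $2\varepsilon_2\in\Psi$ is orthogonal to both, contrary to the hypothesis.
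\end{proof}

\subsection{Odd quadrics}

For the quadric $Q^{2m+1}$, the algebra $[\fg_0,\fg_0]$ is the orthogonal algebra $\so(W)$ of a nondegenerate symmetric form $q$ on $W$, and it contains $\fu\cap\fg_0$. Equations \eqref{eq:torsion} and \eqref{eq:flat} then say that $q$ is a flat left-invariant metric on $H$ with Levi-Civita connection $f$. Over $\mathbb R$, such metrics were ruled out for $m\geq2$ by Aubert and Medina (\cite{AM}). The proof below is a variant of that of \cite[Proposition~3.5]{DFL}.

\begin{proposition}\label{prop:quadric}
For $m\geq1$, the quadric $Q^{2m+1}$ is an equivariant compactification of $H$ exactly when $m=1$.
\end{proposition}

\begin{proof}
Suppose that it is one. Define $A\in\so(W)$ by $q(Ax,y)=\omega(x,y)$, and put $\zeta=q(z,\cdot)$ and $c=\zeta(z)$. Then $\ker A=\C z$ and $\zeta\circ A=0$. We have Koszul's formula
\[
 2f(x)y=\omega(x,y)z-\zeta(x)Ay-\zeta(y)Ax .
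\]
Indeed, this formula defines a map $W\to\so(W)$ satisfying \eqref{eq:torsion}. If $D$ is the difference of two such maps, then $q(D(x)y,w)$ is symmetric in $x,y$ and skew in $y,w$, hence zero.

For $u\in\ker\zeta$ and $x\in W$, the formula gives
\begin{gather*}
 f(u)u=0,\qquad 2f(x)u=\omega(x,u)z-\zeta(x)Au,\\
 2f(u)z=2f(z)u=-cAu,\qquad 2f(u)Au=q(Au,Au)z.
\end{gather*}
Apply both sides of $[f(x),f(u)]=\omega(x,u)f(z)$ to $u$ and multiply by $4$:
\[
 c\,\omega(x,u)Au+\zeta(x)\,q(Au,Au)\,z=-2c\,\omega(x,u)Au.
\]
It follows that $\zeta(x)q(Au,Au)=0$; this is clear if $c=0$, and otherwise we apply $\zeta$. Since $\zeta\neq0$, the subspace $A(\ker\zeta)$ is totally isotropic for $q$, so it has dimension at most $m$. Its dimension is also at least $2m-1$. Hence $m=1$.

Conversely, for $Q^3$ let $N$ span $\fu\cap\fg_0\subset\so_3$. There is a basis of $W$ with $Ne_1=e_2$, $Ne_2=e_3$ and $Ne_3=0$. Then $e_1+N$, $e_2$, $e_3$ span a Heisenberg subalgebra of $\fu$ complementary to $\fp$. The corresponding unipotent group has an open orbit with finite, hence trivial, stabilizer.
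\end{proof}

\subsection{The classification for one factor}

\begin{proposition}\label{prop:one}
If $s=1$, then $X\simeq\PP^{2m+1}$ or $X\simeq Q^3$.
\end{proposition}

\begin{proof}
The orbit $Le_\theta$ spans $W$ and $\omega\ne0$, so $he_\theta\notin\ker\omega$ for some $h\in L$. The group $U\cap L$ fixes $e_\theta$, while its orbit through the lowest weight vector $e_\alpha$ spans $W$. Thus $\omega(ge_\theta,ge_\alpha)\neq0$ for some $g\in h(U\cap L)$. Lemma~\ref{lem:span} gives $W=\fg_0e_\theta+\fg_0e_\alpha$, so $\Psi=\Psi_\alpha\cup\Psi_\theta$ by \eqref{eq:tangent}. As $|\Psi|=2m+1$, Lemma~\ref{lem:roots} shows that $X$ is a projective space or a quadric. In the second case $m=1$ by Proposition~\ref{prop:quadric}.
\end{proof}

\section{The case of several factors}

We first construct the actions. The following statement is \cite[Proposition~4.1]{DFL}, which extends \cite[Proposition~5.5]{FH}. It can be read off from the group law.

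\begin{proposition}\label{prop:construction}
If $d\le m$ and $Y$ is an equivariant compactification of $\mathbb G_a^d$, then $\PP^{2m+1-d}\times Y$ is an equivariant compactification of $H$.
\end{proposition}

\begin{proof}
In \eqref{eq:law}, write $u=(u',u'')\in\C^d\times\C^{m-d}$. Left multiplication acts on $u'$ by translations, and on $(u'',v,t)$ by affine maps which do not involve $u'$. So $H$ is the product of the two $H$-varieties $\C^d$ and $\C^{2m+1-d}$. The action on the first extends to $Y$, and the action on the second extends to $\PP^{2m+1-d}$.
\end{proof}

For the converse we return to the setting of Section~\ref{sec:cominuscule}.

\begin{proposition}\label{prop:several}
If $s\geq2$, then $X_1$ is a projective space and $X_2\times\dots\times X_s$ has dimension at most $m$.
\end{proposition}

\begin{proof}
Let $W'=\ker\pi=W_2\oplus\dots\oplus W_s$. By Lemma~\ref{lem:span}, $\omega$ vanishes on $W'\times W'$. Since $z\notin W'$, the space $W'$ embeds as an isotropic subspace of the symplectic space $W/\C z$. So $\dim W'\le m$.

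Take $0\ne b\in W'$. Then $b\notin\ker\omega$, so $\omega(W_1,b)\neq0$. As $Le_\theta$ spans $W_1$, we have $\omega(ge_\theta,b)\ne0$ for some $g\in L$. Lemma~\ref{lem:span}, applied to $e_\theta$ and $g^{-1}b\in W'$, gives $W_1=\fg_0e_\theta$. By \eqref{eq:tangent} we get $(\alpha,\theta)>0$, and Lemma~\ref{lem:roots}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $m=0$ the only variety to consider is $\PP^1$, which is adjoint and compactifies $H=\mathbb G_a$. Let $m\geq1$, and let $X$ be a rational homogeneous equivariant compactification of $H$. If $\fg_2\neq0$, then $X$ is adjoint by Proposition~\ref{prop:adjoint}. If $\fg_2=0$ and $s=1$, then $X$ is the adjoint variety $\PP^{2m+1}$ or $Q^3$ by Proposition~\ref{prop:one}. If $\fg_2=0$ and $s\geq2$, then $X$ is as in (ii) by Proposition~\ref{prop:several}.

Conversely, on any $G/P$ the unipotent radical of an opposite parabolic subgroup acts simply transitively on the open cell. For an adjoint variety this radical is a Heisenberg group, and for a product $Y$ of cominuscule varieties it is a vector group. The first remark and Proposition~\ref{prop:quadric} give the actions in (i). The second remark and Proposition~\ref{prop:construction} give those in (ii).
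\end{proof}

\end{document}
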